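\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\vp{\varphi}
\def\ep{\epsilon}
\def\R{{\mathbb R}}
\def\x{{\bf x}}
\def\<{\langle}
\def\>{\rangle}
\def\half{{\textstyle\frac12}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\ask}[1]{\par\medskip{\it #1}\par\smallskip\noindent}
\begin{document}

\title{Replication Does Not Overcome Triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that an unconventional counterterm, together with a
diverging number of independent copies, gives lattice $\vp^4_n$ theory,
$n\ge4$, a nontrivial continuum limit. We prove that this fails for every
counterterm that preserves reflection positivity: any such limit that is
Euclidean invariant, has sharp-time fields, and clusters is Gaussian. We
also describe the limits that do not cluster, and prove a companion theorem
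for Wightman fields. For $n=2$ replication can succeed, and we construct an
example.
\end{abstract}

\section*{Introduction}
Quartic scalar fields in $n\ge4$ spacetime dimensions are the standard test
of whether a field theory can exist without asymptotic freedom. For the
conventional lattice action the continuum limits are Gaussian. This was
shown by Aizenman and by Fr\"ohlich for $n\ge5$ \cite{AF}, and by Aizenman
and Duminil-Copin for $n=4$ \cite{ADC}. Their proofs use correlation
inequalities, which restrict the single-site potential.

Klauder \cite{K} proposed an escape in two moves. The first is to add to the
action, at lattice spacing $a$, the term
\[ \half A(a)\sum_k\frac{\vp_k^2-B(a)}{[\vp_k^2+B(a)]^2}\,a^n , \]
which is meant to make all correlation functions uniformly small. The second
is to restore their size by summing a diverging number of independent
copies. He argued, without claiming a proof, that the limit is a
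non-Gaussian generalized Poisson process that is Euclidean invariant,
reflection positive, and clustering.

The earlier obstructions known to us do not decide this claim. Hegerfeldt
\cite{Heg} characterized infinitely divisible fields by a positivity
property of their truncated functions. Such fields have trivial Haag--Ruelle
scattering; the argument is recorded in \cite{K95}, and we recall it being
attributed to Buchholz and Yngvason. But a field without scattering need not
be Gaussian, as the Wick square of a free field shows. Albeverio and
Gottschalk \cite{AG} proved that positivity forces Gaussianity within one
explicit family, the convoluted L\'evy noises. Here we treat arbitrary
L\'evy measures, with no correlation inequality, mass gap, or particle
structure.

Write $x=(t,\x)\in\R\times\R^s$ with $s=n-1$, and let $\theta$ be time
reflection. Fields are real random distributions, and test functions are
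real and belong to $C_c^\infty$. A field is {\it reflection positive} if
$\<\overline{\theta F}\,F\>\ge0$ for all bounded continuous functions $F$ of
finitely many $\vp(h)$ with $h$ supported in $t>0$. We call $\Phi$ a
{\it replica limit} if there are reflection positive fields $\vp_j$ and
integers $N_j\to\infty$ such that, for all $h$,
\[ S\{ih\}\equiv\<e^{i\Phi(h)}\>=\lim_j\,\<e^{i\vp_j(h)}\>^{N_j}. \]
We use the same name for limits in law of such fields, so that the volume
may be sent to infinity after $a\to0$. A nearest-neighbor ferromagnetic
lattice field in a centered periodic box, set equal to zero outside the box,
is reflection positive for {\it any} single-site potential \cite{GJ}.

Consider three conditions on $\Phi$.
\begin{itemize}
\item[(E)] Its law is invariant under the full Euclidean group.
\item[(T)] It has sharp-time fields. That is, second moments are finite, and
the Fourier transform $\hat G$ of the truncated two-point function obeys
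$\int|\hat f({\bf p})|^2\,\hat G(dp_0\,d{\bf p})<\infty$ for all
$f\in C_c^\infty(\R^s)$.
\item[(C)] It clusters: $S\{i(h+h'_\x)\}\to S\{ih\}S\{ih'\}$ as
$|\x|\to\infty$. A subscript denotes translation.
\end{itemize}

\head{Theorem 1.}{\it Let $n\ge4$, and let $\Phi$ be a replica limit
satisfying {\rm(E)} and {\rm(T)}. Then its L\'evy measure $\sigma$ is a
countable sum of finite translation invariant measures. If {\rm(C)} also
holds, then $\sigma=0$ and $\Phi$ is Gaussian.}
\medskip

The next result requires neither sharp-time fields nor a Euclidean measure.
Let ${\cal A}_0$ be the tensor algebra of complex test functions, without
constant term.

\head{Theorem 2.}{\it Let $n\ge4$, and let $\Phi$ be a hermitian scalar
Wightman field with unique vacuum $\Omega$. Suppose that $\Phi$ is
infinitely divisible, in the sense that its truncated functional obeys
$W^T(P^*P)\ge0$ for $P\in{\cal A}_0$. Suppose also that
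$\|\Phi(f)^k\Omega\|\le C_f^k\,k!$ for each real $f\in C_c^\infty(\R^n)$.
Then all truncated functions of order $k\ge3$ vanish.}

\head{Theorem 3.}{\it For $n=2$ there is a non-Gaussian replica limit
satisfying {\rm(E)}, {\rm(T)} and {\rm(C)}.}

\section*{Taking the Limit Apart}
Our plan is to build a quantum theory from the L\'evy measure itself. If
$\Phi$ clusters, the observables of that theory fade away at spatial
infinity. The following lemma says that this cannot happen in three or more
space dimensions.

Let $U(t,\x)=e^{itH-i\x\cdot{\bf P}}$ be a strongly continuous unitary
representation of $\R^n$, and put $T(x)=U(x)TU(x)^*$ and $T(\x)=T(0,\x)$.
Call a bounded self-adjoint $T$ {\it local} if for every $\ell$ there is an
$R$ such that $[T,T(t,\x)]=0$ whenever $|t|\le\ell$ and $|\x|\ge R$. Fix
$0\le\chi\in C_c^\infty(\R^s)$ with $\int\chi=1$, and set
$\chi_L(\x)=L^{-s}\chi(\x/L)$.

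\head{Lemma.}{\it Let $s\ge3$, and suppose that $|P_j|\le\kappa H$ for some
$\kappa>0$ and all $j$. If $T\ge0$ is local and
$\int\chi_L(\x)T(\x)\,d\x\to0$ weakly as $L\to\infty$, then $T=0$.}
\medskip

The Lemma is proved in the last section. We now deduce Theorem 1 from it in
six steps. Steps 2--4 adapt the Osterwalder--Schrader construction
\cite{OS,GJ} to a measure whose total mass may be infinite.

\head{Step 1: The L\'evy measure.}
A replica limit is infinitely divisible. Since second moments are finite,
the L\'evy--Khintchine theorem for random distributions \cite{Fer} gives
\begin{equation}\label{LK}
\ln S\{ih\}=i\<\Phi(h)\>-\half C(h,h)
 +\int[e^{i\vp(h)}-1-i\vp(h)]\,d\sigma(\vp),
\end{equation}
with a unique form $C\ge0$ and a unique $\sigma$-finite measure $\sigma$
having no mass at $\vp=0$. By uniqueness, $\sigma$ is Euclidean invariant.

We have $\int\vp(h)^2d\sigma\le{\rm Var}\,\Phi(h)$. So by (T), the fields
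$\vp(\delta_\ep(\cdot-t)\otimes f)$ converge in $L^2(\sigma)$ for any
mollifier $\delta_\ep$. The limit $\vp(t,f)$ is independent of the mollifier
and continuous in $t$, and $\vp(g\otimes f)=\int g(t)\vp(t,f)\,dt$.

By a {\it cylinder function} we mean $F=b(\vp(h_1),\dots,\vp(h_k))$ with $b$
bounded, Lipschitz, and zero near the origin. These functions are dense in
the separable space $L^2(\sigma)$, whose norm we write $\|\cdot\|_2$.
Euclidean translations $F\mapsto F_x$ act continuously on this space. The
classical limit theorem for triangular arrays \cite{Kal} gives
\[ N_j\<F(\vp_j)\>\to\int F\,d\sigma . \]
The integrals on the right also converge along any convergent sequence of
infinitely divisible laws \cite{Kal}, which takes care of a second limit.

Let ${\cal E}_+$ be the $L^2$ closure of the cylinder functions localized in
$t>0$. Applying the last formula to $\overline{\theta F}F$ shows that
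\[ (F,G)\equiv\int\overline{\theta F}\,G\,d\sigma \]
is positive semidefinite on ${\cal E}_+$. Let $\Sigma_+$ be the completed
$\sigma$-algebra of the fields in $t>0$. Then ${\cal E}_+$ is stable under
multiplication by bounded $\Sigma_+$-measurable functions. Indeed, for a
cylinder function $F$, such a multiplier can be approximated in
$L^2(|F|^2d\sigma)$ by bounded Lipschitz functions of finitely many fields
in $t>0$.

\head{Step 2: The Hilbert space.}
Let $\cal H$ be the completion of ${\cal E}_+$ modulo null vectors. Its norm
satisfies $\|F\|\le\|F\|_2$. Call a bounded $X$ a {\it slab function} of
width $d\ge0$ if both $X$ and $X^\dagger=(\overline{\theta X})_{(d,0)}$ are
$\Sigma_+$-measurable, and set $\hat XG=X\,G_{(d,0)}$. By translation
invariance, $\widehat{X^\dagger}$ is adjoint to $\hat X$. With
$Y=\widehat{X^\dagger}\hat X$, repeated use of the Schwarz inequality gives
\[ \|YG\|\le\|G\|^{1-2^{-k}}\,\|Y^{2^k}G\|^{2^{-k}}
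 \le\|X\|_\infty^2\,\|G\|^{1-2^{-k}}\,\|G\|_2^{2^{-k}} . \]
Letting $k\to\infty$, we find $\|\hat X\|\le\|X\|_\infty$.

The case $X=1$ defines a semigroup $e^{-dH}$ with $H\ge0$. Spatial
translations define unitary operators $e^{-i\x\cdot{\bf P}}$ that commute
with it. By Euclidean invariance, the same construction is available with
any direction as the time axis.

\head{Step 3: Energy bounds momentum.}
We show that $|P_j|\le11H$. Let $F\in{\cal E}_+$ be a cylinder function
averaged over translations with a $C_c^\infty$ weight, and localized within
distance $r$ of the origin. Such vectors are dense in $\cal H$. For $t>0$
consider the smooth function
\[ \Gamma(t,y)=\int\overline{\theta F}\,F_{(t,y{\bf e}_j)}\,d\sigma
 =\int e^{-tE-iyp}\,d\rho(E,p), \]
where $\rho$ is the spectral measure of $(H,P_j)$ in the vector $F$.

Let $|v|\le1$ and $t\ge10r$. The localization regions of $\theta F$ and
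$F_{(t,0)}$ are separated by a slab of width $t/2$ normal to
$e=(1,v{\bf e}_j)/\sqrt{1+v^2}$. Take $e$ as the time axis. The value of
$\Gamma$ at the point $(t,0)+\lambda e$ is then
$(\xi,e^{-(t/2+\lambda)H}\xi')$, with $\|\xi\|,\|\xi'\|\le\|F\|_2$. Since
$\sup_{E\ge0}(\sqrt2E)^ke^{-tE/2}\le(2k/t)^k$, we obtain
\[ |(\partial_t+v\partial_y)^k\Gamma(t,0)|\le(2k/t)^k\|F\|_2^2 . \]

The derivative on the left is a polynomial of degree at most $k$ in $v$. By
Chebyshev's theorem, its coefficient of $v^k$ is at most $2^k$ times its
maximum modulus on $[-1,1]$. Fix $\tau>0$, take $k$ even and large, and put
$t=k\tau$. Then
\[ \int\big(|p|e^{-\tau E}\big)^k\,d\rho\le(4/\tau)^k\|F\|_2^2 . \]
Letting $k\to\infty$ gives $|p|\le(4/\tau)e^{\tau E}$ on the support of
$\rho$. Minimizing over $\tau$ gives $|p|\le11E$.

\head{Step 4: Locality.}
Let $f$ be supported in $|\x|<r$, and put $u=1-\cos\vp(0,f)$. This function
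lies in ${\cal E}_+$ and is a slab function of width zero. Its operator
$T=\hat u=(\widehat{\sqrt u})^2$ is positive. We show that $T$ is local.

For cylinder functions $F,G\in{\cal E}_+$ and real $|z|<L$, define
\[ J(z)=\int\overline{\theta(F_{(L,0)})}\;u\;u_{(z,\x)}\;G_{(L,0)}\,d\sigma. \]
By Step 2,
\begin{equation}\label{two}
J(z)=\begin{cases}
(F,\,e^{-LH}\,T\,e^{-zH}\,T(\x)\,e^{-(L-z)H}G),& z\ge0,\\
(F,\,e^{-(L+z)H}\,T(\x)\,e^{zH}\,T\,e^{-LH}G),& z\le0.
\end{cases}
\end{equation}
The two expressions are analytic in $0<{\rm Re}\,z<L$ and
$-L<{\rm Re}\,z<0$ respectively. Both are continuous up to the imaginary
axis.

Now take $(1,\x/|\x|)/\sqrt2$ as the time axis and $(1,-\x/|\x|)/\sqrt2$ as
the first space axis. Assume that $d=|\x|/\sqrt2-2r>0$. For large $L$, the
factor $u_\x$ occupies a slab of width $2r$. The first two factors in $J$
lie at least $d$ below this slab, and the last lies at least $d$ above it.
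Hence, for small real $z$,
\[ J(z)=(\xi,\,e^{-dH-zM}\,\hat X\,e^{-dH+zM}\xi'),\qquad
 M=(H+iP_1)/\sqrt2, \]
where the slab function $X$ and the vectors $\xi,\xi'$ do not depend on $z$.
Step 3 gives $|M|\le8H$, so this expression is analytic in the disk
$|z|<d/8$.

The two expressions in (\ref{two}) must therefore agree at $z=-it$ for
$|t|<d/8$. In other words,
\[ (F,\,e^{-LH}\,[T,T(t,\x)]\,e^{-LH}G)=0 \]
for all large $L$. By analyticity this holds for all $L>0$, and by
continuity for $L=0$. Thus $[T,T(t,\x)]=0$ whenever
$8|t|<|\x|/\sqrt2-2r$.

\head{Step 5: Averaging.}
As $L\to\infty$, the average $\int\chi_L(\x)u_\x\,d\x$ converges in
$L^2(\sigma)$ to a function $\bar u\ge0$. It is the spectral projection of
$u$, for the Euclidean translation group, onto the line ${\bf p}=0$.
Consider the spectral projections of all the lines through the origin, each
with the origin removed. They are mutually orthogonal, unitarily equivalent
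by rotation, and uncountable in number. Since $L^2(\sigma)$ is separable,
they all vanish. Hence $\bar u$ is invariant under time translations as
well.

The indicator function of $\{\bar u=0\}$ is therefore a translation
invariant slab function of width zero. It defines a projection $\Pi$ that
commutes with $T$, $H$ and $\bf P$. So $\Pi T$ is positive and local. For
cylinder functions $F,G\in{\cal E}_+$,
\[ \int\chi_L(\x)\,(F,\Pi T(\x)G)\,d\x\ \to\
 \int_{\{\bar u=0\}}\overline{\theta F}\,G\,\bar u\,d\sigma=0 . \]
The Lemma gives $\Pi T=0$. Taking the expectation in the vector $u$ yields
$\int_{\{\bar u=0\}}u^3d\sigma=0$. We conclude that
\begin{equation}\label{key}
 u=0\quad\hbox{almost everywhere on }\{\bar u=0\}.
\end{equation}

\head{Step 6: Conclusion.}
Let $f$ run through a countable dense set that is closed under rational
multiples. Let $Z$ be the set on which all the corresponding functions
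$\bar u$ vanish. By (\ref{key}), $\vp(0,f)=0$ almost everywhere on $Z$.
Since $Z$ is invariant, the same holds for each $\vp(t,f)$, and hence for
each $\vp(g\otimes f)$. Thus $\vp=0$ almost everywhere on $Z$, which means
that $\sigma(Z)=0$.

The complement of $Z$ is the union of the countably many invariant sets
$\{\bar u>1/k\}$. Each has finite measure because $\bar u\in L^2(\sigma)$.
This proves the first assertion of Theorem 1.

For the second assertion, (\ref{LK}) gives the identity
\[ \ln\frac{|S\{i(h+h_\x)\}\,S\{i(h-h_\x)\}|}{|S\{ih\}|^4}
 =2\int[1-\cos\vp(h)][1-\cos\vp(h_\x)]\,d\sigma . \]
Under (C) the left side tends to zero. As $u$ is an $L^2$ limit of functions
$1-\cos\vp(h)$, it follows that $\int u\,u_\x\,d\sigma\to0$. Then
$\|\bar u\|_2^2=\int u\,\bar u\,d\sigma=0$ for every $f$. So the complement
of $Z$ is also null, and $\sigma=0$. \hfill$\square$

\section*{Anticipated Questions}
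\ask{Does Theorem 1 apply to the proposal in {\rm\cite{K}}?}
Yes. The counterterm is a single-site potential, so any limit of that
construction is a replica limit, however $A(a)$ and $B(a)$ are chosen.
Properties (E) and (C) are among those claimed for the limit, and sharp-time
fields are presupposed in \cite{K}. Moreover, if the rescaling works as
designed, the limiting two-point function is a multiple of the conventional
one. It then obeys the infrared bound $\hat G(p)\le{\rm const}/p^2$ for
$p\ne0$ \cite{FSS}, which implies (T). The claimed properties are therefore
incompatible with nontriviality.

\ask{Where does the heuristic argument go wrong?}
Multiplying the full correlation functions of an even field by $\alpha$ does
not multiply the truncated ones by $\alpha$. The new truncated four-point
function is
\[ \alpha\<1234\>^T+\alpha(1-\alpha)
 \big[\<12\>\<34\>+\<13\>\<24\>+\<14\>\<23\>\big], \]
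and the second term does not cluster.

For example, let each of $N$ copies be a free field of covariance $G$ with
probability $K/N$, and zero otherwise. The limit is
\[ S\{h\}=\exp\{K[e^{G(h,h)/2}-1]\}. \]
It is non-Gaussian and satisfies (E) and (T), so (C) cannot be dropped from
Theorem 1. Its only non-Gaussian feature is a Poisson variable, the number
of active copies, which has the same value throughout spacetime. The first
assertion of Theorem 1 says that for $n\ge4$ the Poisson part is always
assembled in this way, from Poisson numbers of independent stationary
fields.

\ask{What if only the correlation functions at noncoincident points converge?}
This possibility is allowed for in \cite{K}, and Theorem 2 addresses it.
Suppose the correlation functions of the sums converge to the Schwinger
functions of a Wightman field. The cumulants of one copy are then
$O(1/N_j)$, so $N_j$ times its moments converge to the {\it truncated}
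Schwinger functions. These are therefore reflection positive on polynomials
without constant term. The Laplace transform argument of \cite{OS}, applied
to the truncated functions, turns this into $W^T(P^*P)\ge0$ on ${\cal A}_0$.

To prove Theorem 2, complete ${\cal A}_0$ in the scalar product
$(\eta(P),\eta(P'))=W^T(P^*P')$, and define symmetric operators by
$\pi(f)\eta(P)=\eta(fP)$. Truncated functions are translation invariant and
local, and they satisfy the spectrum condition. So $\pi$ is a local field,
covariant under a representation $U$ with $|P_j|\le H$. The Reeh--Schlieder
argument \cite{SW} shows that the vectors $\eta(P)$, with $P$ localized in
any given open set, are dense.

We pass to bounded operators by the method of Borchers and Zimmermann
\cite{BZ}. The moment generating series of $\Phi(f)$ is analytic near zero,
and so is its logarithm. Hence $|W^T(f^k)|\le c^kk!$ for some $c$. If $P$ is
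localized spacelike to $f$, then
\[ \|\pi(f)^k\eta(P)\|^2=W^T(f^{2k}P^*P)
 \le[c^{4k}(4k)!]^{1/2}\,\|\eta(P^*P)\| . \]
Thus $\|\pi(f)^k\eta(P)\|\le c_P(4c)^kk!$. A symmetric operator with a dense
set of analytic vectors is essentially self-adjoint, by Nelson's theorem, so
$\pi(f)$ has a self-adjoint closure.

Let $f'$ be a translate of $f$ that is spacelike to it, and localize $P$
spacelike to both. The Schwarz inequality gives
\[ \|\pi(f)^j\pi(f')^k\eta(P)\|\le c_P(8c)^{j+k}j!\,k! . \]
The double exponential series therefore converges absolutely on a dense set,
with a radius independent of $P$. So the two unitary groups commute for
small parameters, and hence for all parameters. Consequently
$T=1-\cos\overline{\pi(f)}$ is positive and local.

By the cluster property,
\[ (\eta(P),T(\x)\eta(P))\le\half W^T(P^*f_\x f_\x P)\to0
 \qquad(|\x|\to\infty) \]
for every $P\in{\cal A}_0$. The Lemma gives $T=0$. This holds for all real
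multiples of $f$, so $\pi(f)=0$. Finally, for real $f_i$ and $k\ge3$,
\[ W^T(f_1\cdots f_k)=(\eta(f_1),\pi(f_2)\,\eta(f_3\cdots f_k))=0 .
 \qquad\square \]

\ask{Is a restriction on the dimension really needed?}
Yes, by Theorem 3, which we now prove. The example rests on the familiar
charge neutrality of exponentials of the massless field in two dimensions
\cite{Col}. Let $Y_m$ be the free field on $\R^2$ with covariance
$K_0(m|x|)$. As $m\to0$,
\[ K_0(m|x|)=b_m-\ln|x|+o(1),\qquad b_m=\ln(2/m)-\gamma_{\rm Euler}, \]
uniformly on bounded sets. Take $N_m=\lfloor\sqrt{b_m/2\pi}\rfloor$ copies
of the real field
\[ \vp_m(x)=\int_{-1/2}^{1/2}e^{-k^2b_m/2}\,{:}e^{ikY_m(x)}{:}\;dk . \]
Being a local function of $Y_m$, this field is Euclidean invariant and
reflection positive. Its moments are
\[ \<\vp_m(x_1)\cdots\vp_m(x_r)\>=\int_{|k_i|\le1/2}
 e^{-b_m(\sum k_i)^2/2}\prod_{i<j}e^{k_ik_j[b_m-K_0(m|x_i-x_j|)]}\,d^rk . \]

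On bounded sets the product is at most
${\rm const}\prod_{i<j}|x_i-x_j|^{-1/4}$. For $r\le6$ this bound is locally
integrable: integrate one variable at a time with H\"older's inequality,
using $5/4<2$. Also $N_me^{-b_mq^2/2}\to\delta(q)$. So for $r\le6$ the
moments multiplied by $N_m$ converge to
\begin{equation}\label{ex}
 S_r^T(x_1,\dots,x_r)=\int_{|k_i|\le1/2}\delta\Big(\sum k_i\Big)
 \prod_{i<j}|x_i-x_j|^{k_ik_j}\,d^rk .
\end{equation}
The cumulants of the sum of the copies have the same limits.

The bound on second moments makes these sums tight as random distributions.
Let $\Phi$ be a subsequential limit; it satisfies (E). The bound on sixth
moments shows that its cumulants through fourth order are given by
(\ref{ex}). Since $S_4^T>0$, the field is not Gaussian. Since
$S_2^T(x,0)\le1+|x|^{-1/4}$ is locally integrable on lines, the variance of
$\Phi(\delta_\ep\otimes f)$ stays bounded. Fatou's lemma then gives (T).

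To check (C), put $\alpha=\vp_m(h)$ and $\beta=\vp_m(h'_\x)$. Along the
subsequence,
\[ \frac{S\{i(h+h'_\x)\}}{S\{ih\}S\{ih'\}}
 =\lim\,\exp\big[N_m\<(e^{i\alpha}-1)(e^{i\beta}-1)\>\big]. \]
We have
$|(e^{i\alpha}-1)(e^{i\beta}-1)+\alpha\beta|
\le\half|\alpha\beta|(|\alpha|+|\beta|)$.
By the Schwarz inequality, the modulus of the exponent is therefore bounded
in the limit by
\[ |S_2^T(h,h'_\x)|+{\rm const}\;S_4^T(h,h,h'_\x,h'_\x)^{1/2}. \]
In (\ref{ex}), the factors that join the two groups of points have product
$O(|\x|^{-q^2})$, where $q$ is the sum of the $k_i$ in one group. Since
$q\ne0$ almost everywhere, both terms tend to zero by dominated convergence.
\hfill$\square$

\ask{What remains open?}
We do not decide the case $n=3$. Nor do we treat fields so singular that
they satisfy neither (T) nor the moment bound of Theorem 2. Proposals that
do not use a diverging number of copies are also outside our results. One
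such proposal is that of \cite{K95}, where only the sharp-time distribution
is required to be infinitely divisible.

\section*{Bounding the Gradient and Proving the Lemma}
The behavior of positive energy states at spatial infinity was studied by
Borchers \cite{Bor}, by Buchholz and Fredenhagen for an isolated mass shell
\cite{BF}, and by Buchholz and Wanzenberg under timelike asymptotic
abelianness \cite{BW}. Buchholz \cite{Bu} showed that the spatial Fourier
transform of a local expectation value is square integrable away from
${\bf p}=0$; see also \cite{Dy}. We need more precise control at
${\bf p}=0$, namely a square integrable first derivative. We obtain it with
the double commutator device familiar from energy bounds for canonical
fields \cite{Her}.

If $T\ne0$, we shall construct local observables whose expectation is near
$1$ on a ball of radius $L$ and averages to $0$ at infinity. Such a profile
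costs an energy of order $L^{s-2}$. For $s\ge3$, a fixed state cannot pay
this cost for every $L$.

\head{The observables.}
Suppose that $T\ne0$. Choose $0\le w\in C_c^\infty(\R^n)$, supported in the
unit ball, with $\int w=1$. Put $A=\int w(y)T(y)\,d^ny$.

We first apply a standard analyticity argument of Reeh--Schlieder type. We
have $A\psi=0$ exactly when $TU(-y)\psi=0$ on the open set where $w(y)>0$.
The directions $(1,\pm{\bf e}_j/\kappa)$ span $\R^n$ and have nonnegative
generators. Along any line in one of these directions, $TU(-y)\psi$ is the
continuous boundary value of a function analytic in a half plane. If it
vanishes on an interval, it vanishes on the whole line. Using these
directions in succession, we find
\[ \ker A=\{\psi:\ TU(y)\psi=0\hbox{ for all }y\in\R^n\}. \]
Hence $(\ker A)^\perp$ is nonzero and invariant under $U$. Fix a unit vector
$\psi$ in it with bounded energy.

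For $\ep>0$ define
\[ A_\ep=A(A+\ep)^{-1},\qquad B_\ep=\int w(y)A_\ep(y)\,d^ny,\qquad
 g_\ep(\x)=(\psi,B_\ep(\x)\psi). \]
As $\ep\downarrow0$, $A_\ep$ increases to the projection onto
$(\ker A)^\perp$. Therefore
\begin{equation}\label{one}
 0\le g_\ep\le1,\qquad g_\ep(\x)\uparrow1\quad\hbox{for every }\x .
\end{equation}
On the other hand, $B_\ep\le\ep^{-1}\int(w*w)(y)T(y)\,d^ny$. The hypothesis
on $T$ and dominated convergence give, for each fixed $\ep$,
\begin{equation}\label{zero}
 \lim_{L\to\infty}\int\chi_L\,g_\ep\,d\x=0 .
\end{equation}

\head{The gradient bound.}
Let $K=H\pm P_j/\kappa\ge0$, and write $B=B_\ep$ and $B'=i[K,B]$. The
derivative defining $B'$ can be moved onto $w$. So $\|B\|\le1$ and
$\|B'\|\le c_w$, with $c_w$ independent of $\ep$. Both operators belong to
the von Neumann algebra generated by the $T(y)$ with $|y|\le2$. By locality
there is an $R$, independent of $\ep$, such that $[B(\x),B'({\bf y})]=0$ for
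$|\x-{\bf y}|\ge R$.

For a real bounded function $c$ of compact support, put
\[ Q=\int c(\x)B(\x)\,d\x,\qquad Q'=i[K,Q]=\int c(\x)B'(\x)\,d\x . \]
Then
\[ \|[Q,Q']\|\le2c_w\iint_{|\x-{\bf y}|<R}|c(\x)c({\bf y})|\,d\x\,d{\bf y}
 \le2\beta\int c^2\,d\x , \]
where $\beta$ is $c_w$ times the volume of a ball of radius $R$.

The self-adjoint operator $Q$ is norm differentiable under the group
generated by $K$. So $e^{iQ}$ preserves the domain of $K$, and on that
domain
\[ e^{-iQ}Ke^{iQ}=K+\int_0^1e^{-i\lambda Q}Q'e^{i\lambda Q}\,d\lambda . \]
The integrand differs from $Q'$ by at most $\lambda\|[Q,Q']\|$ in norm.
Write $g'(\x)=(\psi,B'(\x)\psi)$. Positivity of $K$ in the state
$e^{iQ}\psi$ now gives
\[ 0\le(\psi,K\psi)+\int c\,g'\,d\x+\beta\int c^2\,d\x . \]
Choose $c=-g'/2\beta$ on a ball and $c=0$ outside it, and let the ball grow.
The result is
\[ \int(g')^2\,d\x\le4\beta\,(\psi,K\psi). \]
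The two functions $g'$ obtained from the two signs in $K$ differ by
$(2/\kappa)\,\partial_jg_\ep$. Hence
\begin{equation}\label{grad}
 \|\nabla g_\ep\|_{L^2(\R^s)}\le D,\qquad\hbox{with $D$ independent of }\ep .
\end{equation}

\head{The contradiction.}
The function $\chi_1-\chi_2$ has integral zero, so it equals
$\nabla\cdot{\bf V}$ for a smooth vector field $\bf V$ of compact support.
Scaling, integration by parts, and (\ref{grad}) give
\[ \Big|\int(\chi_L-\chi_{2L})\,g_\ep\,d\x\Big|
 \le D\,\|{\bf V}\|_{L^2}\,L^{1-s/2}. \]
Sum this over the scales $L,2L,4L,\dots$ and use (\ref{zero}). The series
converges because $s\ge3$, and this is the only place where $n\ge4$ is used.
We obtain
\[ \int\chi_L\,g_\ep\,d\x\le
 \frac{D\,\|{\bf V}\|_{L^2}}{1-2^{1-s/2}}\;L^{1-s/2} \]
for all $\ep$ and $L$. By (\ref{one}), the left side tends to $1$ as
$\ep\downarrow0$. The right side is less than $1$ for large $L$. This
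contradiction proves the Lemma, and completes the proofs of Theorems 1
and 2. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AF} M. Aizenman, Phys. Rev. Lett. {\bf47} (1981) 1;
J. Fr\"ohlich, Nucl. Phys. B {\bf200} (1982) 281.
\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. of Math. {\bf194}
(2021) 163; corrigendum, {\bf199} (2024) 479.
\bibitem{K} J. R. Klauder, {\it Overcoming nonrenormalizability},
hep-th/0209177.
\bibitem{Heg} G. C. Hegerfeldt, Commun. Math. Phys. {\bf45} (1975) 137.
\bibitem{K95} J. R. Klauder, {\it Poisson distributions for sharp-time
fields: antidote for triviality}, hep-th/9511202.
\bibitem{AG} S. Albeverio and H. Gottschalk, {\it Quantum fields obtained
from convoluted generalized white noise never have positive metric},
arXiv:1506.01329.
\bibitem{GJ} J. Glimm and A. Jaffe, {\it Quantum Physics}, 2nd ed.
(Springer, 1987).
\bibitem{OS} K. Osterwalder and R. Schrader, Commun. Math. Phys. {\bf31}
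(1973) 83; {\bf42} (1975) 281.
\bibitem{Fer} X. Fernique, Invent. Math. {\bf3} (1967) 282.
\bibitem{Kal} O. Kallenberg, {\it Foundations of Modern Probability},
2nd ed. (Springer, 2002), Chapter 15.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys.
{\bf50} (1976) 79.
\bibitem{SW} R. F. Streater and A. S. Wightman, {\it PCT, Spin and
Statistics, and All That} (Benjamin, 1964).
\bibitem{BZ} H.-J. Borchers and W. Zimmermann, Nuovo Cimento {\bf31}
(1964) 1047.
\bibitem{Col} S. Coleman, Phys. Rev. D {\bf11} (1975) 2088.
\bibitem{Bor} H.-J. Borchers, Commun. Math. Phys. {\bf1} (1965) 57.
\bibitem{BF} D. Buchholz and K. Fredenhagen, Commun. Math. Phys. {\bf84}
(1982) 1.
\bibitem{BW} D. Buchholz and R. Wanzenberg, Commun. Math. Phys. {\bf143}
(1992) 577.
\bibitem{Bu} D. Buchholz, Commun. Math. Phys. {\bf129} (1990) 631.
\bibitem{Dy} W. Dybalski, {\it Spectral theory of automorphism groups and
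particle structures in quantum field theory}, arXiv:0901.3127.
\bibitem{Her} I. Herbst, J. Math. Phys. {\bf17} (1976) 1210.
\end{thebibliography}
\end{document}
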